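\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Optimal fractional Helly numbers via comatchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every convexity space with Radon number $r$ has fractional Helly number $O(2^r)$. This is best possible up to the constant factor. The previous bound, due to Holmsen and Lee, was roughly $r^{r^{\log r}}$, and an exponential bound was known only under a separation axiom. We also show that the largest possible colorful Helly number of such a space is $2^{r+O(\log r)}$, which gives the growth rate sought in a problem of Holmsen. Both proofs rest on the fact that a comatching with empty intersection lowers the Radon number of a link in the nerve.
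\end{abstract}

\maketitle

\section{Introduction}

In 1921, Radon observed that any $d+2$ points in $\mathbb{R}^d$ can be split into two parts whose convex hulls meet, and he used this to prove Helly's theorem. Thirty years later, Levi \cite{Levi} pointed out that the deduction involves no geometry, and so began the study of what else follows from Radon's lemma alone. The surveys \cite{BK} and \cite{HolmsenSurvey} describe this line of work. Its usual setting is a \emph{convexity space}: a nonempty set $X$ with a family $\sC$ of subsets, called convex, which contains $\emptyset$ and $X$ and is closed under intersections and nested unions. The convex hull of a set is the smallest convex set containing it. The \emph{Radon number} is the least $r$ such that any $r$ points can be split into two parts with intersecting hulls. The \emph{Helly number} $h$ is the largest size of a minimal finite family of convex sets with empty intersection. Levi's theorem says that $h\leq r-1$.

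Two strengthenings of Helly's theorem lead to two further parameters. The \emph{colorful Helly number} $\eta(X,\sC)$ is the least $m$ with the following property: if $\sF_1,\ldots,\sF_m\subset\sC$ are finite and every transversal $F_1\in\sF_1,\ldots,F_m\in\sF_m$ has a common point, then some $\sF_j$ has a common point. The \emph{fractional Helly number} $\varphi(X,\sC)$ is the least $m$ such that for each $\alpha>0$ there is a $\beta>0$ with the following property: any family of $n\geq m$ convex sets with at least $\alpha\binom nm$ intersecting $m$-tuples has at least $\beta n$ members with a common point. In $\mathbb{R}^d$ both numbers equal $d+1$, by theorems of Lov\'asz (see \cite{Ba82}) and of Katchalski and Liu \cite{KL}. The fractional Helly property is of particular importance because it implies weak $\eps$-net theorems and $(p,q)$-theorems \cite{AKMM}.

Holmsen and Lee \cite{HL} proved that both $\eta$ and $\varphi$ are bounded in terms of $r$. They bounded $\eta$ by roughly $r^{r^{\log r}}$ using Tverberg partitions, and then applied the inequality $\varphi\leq\eta$, which comes from the work of Holmsen \cite{Holmsen}. Axis-parallel boxes show that the dependence on $r$ must be at least exponential. Narrowing this gap for $\eta$ is Problem 11 in Holmsen's survey \cite{HolmsenSurvey}. For $\varphi$, Holmsen and Pat\'akov\'a \cite{HP} obtained the bound $2^r$ when the space is \emph{separable}, meaning that a convex set and a point outside it can always be separated by complementary convex sets. They left open whether a non-separable space can have an asymptotically larger fractional Helly number. The recent Tverberg bounds in terms of $r$ by Keller and Smorodinsky \cite{KS} and by Cho, Holmsen, Jung and Liu \cite{CHJL} also assume separation. To our knowledge, the Holmsen--Lee bounds have remained the best ones for general spaces.

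Our first result determines the order of the largest possible fractional Helly number.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that every convexity space with Radon number at most $r$ satisfies
$$\varphi(X,\sC)\leq C\,2^r.$$
\end{theorem}

For every $r\geq3$ there is a space with Radon number at most $r$ and $\varphi=\eta=2^{r-1}-1$; see Section \ref{sharp}. Thus only the value of $C$ can be improved. Our proof gives $C=2^{124}$, which we have not tried to optimize. For the colorful Helly number we lose a factor of $h$.

\begin{theorem}\label{colorful}
Let $2\leq h\leq r-1$. Every convexity space with Radon number at most $r$ and Helly number at most $h$ satisfies
$$\eta(X,\sC)\leq 1+\sum_{p=1}^{h-1}(h-p)(2^{r-p}-2)\leq (h-1)2^r.$$
\end{theorem}

By Levi's theorem, the extremal function in Holmsen's problem therefore lies between $2^{r-1}-1$ and $(r-2)2^r$.

We use a notion from Pohoata, Yang and Zhang \cite{PYZ}. A \emph{comatching} consists of sets $F_1,\ldots,F_k$ and points $x_1,\ldots,x_k$ with $x_i\in F_j$ exactly when $i\neq j$. They note that, in the absence of large comatchings, a long intersecting transversal must have a redundant member. Exchanging that member shrinks the intersection, and a colorful Helly theorem follows. Their theorem does not apply here, since convex sets in the plane already form arbitrarily large comatchings. We show instead that every member of a comatching \emph{with empty intersection}, except one, uses up a unit of the Radon number (Lemma \ref{comatching}). This gives an approximate form of redundancy. In the configurations we consider, if a common point can be obtained by discarding any one of $k$ disjoint groups of sets, then all $k$ groups can be kept, at a cost elsewhere which decays exponentially in $k$ (Lemma \ref{redundant}).

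What we obtain from this is the following colorful statement. It weakens the conclusion of the colorful Helly theorem, but the number of colors has the optimal order. Families may contain repeated sets.

\begin{theorem}\label{weak}
Let $r\geq2$ and $m\geq 2^{124}\cdot 2^r$. For every $t$ there is a $T=T(m,t)$ with the following property. Let $\sF_1,\ldots,\sF_m$ be families of $T$ convex sets each, in a space with Radon number at most $r$. If every transversal has a common point, then some $\sF_j$ has $t$ members with a common point.
\end{theorem}

The route from such a statement to a fractional Helly theorem was introduced by B\'ar\'any and Matou\v sek \cite{BM} for lattice convexity, and it is also the one taken in \cite{HP}. Those papers prove the colorful statement using halfspaces, which are not available to us. The same route gives a colorful form of Theorem \ref{main}.

\begin{corollary}\label{colfrac}
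Let $(X,\sC)$ have Radon number at most $r$, and let $m=2^{124}\cdot2^r$. For every $\alpha>0$ there is a $\beta>0$ with the following property. If at least an $\alpha$-fraction of the transversals of nonempty finite families $\sF_1,\ldots,\sF_m\subset\sC$ are intersecting, then some $\sF_j$ has at least $\beta|\sF_j|$ members with a common point.
\end{corollary}

Section 2 contains the two basic lemmas and the proof of Theorem \ref{colorful}. The other results are proved in Section 3, and Section 4 discusses the remaining gap for $\eta$.

\section{Warm up: Colorful Helly for convexity spaces}

\subsection{Nerves}
A \emph{complex} is a nonempty family of subsets of a finite vertex set, called faces, which is closed under taking subsets. The \emph{nerve} of an indexed family $(F_w)$ of convex sets consists of all $\sigma$ with $\bigcap_{w\in\sigma}F_w\neq\emptyset$. For a list of faces $\sigma_1,\ldots,\sigma_q$ and a nonempty $I\subset[q]$, put $\sigma_I=\bigcap_{i\in I}\sigma_i$.

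\begin{definition}
A list $\sigma_1,\ldots,\sigma_q$ of faces of $K$ is \emph{independent} if $\sigma_I\cup\sigma_J\notin K$ for every partition of $[q]$ into nonempty sets $I,J$. For $r\geq2$, the complex $K$ is \emph{$r$-Radon} if it has no independent list of length $r$.
\end{definition}

A list of length one is independent, and so is a nonempty sublist of an independent list. Hence independent lists in an $r$-Radon complex have length at most $r-1$.

In a space with Radon number at most $r$, every nerve is $r$-Radon. To see this, choose $x_i\in\bigcap_{w\in\sigma_i}F_w$ for $i\in[r]$. There is a partition $I,J$ such that the hulls of $\{x_i:i\in I\}$ and $\{x_i:i\in J\}$ share a point $x$; if two of the $x_i$ coincide, just put them on different sides. Then $x\in F_w$ for all $w\in\sigma_I\cup\sigma_J$.

For a face $Y$ and a vertex set $Z$ disjoint from it, we write
$$K_Y[Z]=\{\sigma\subset Z:\ \sigma\cup Y\in K\}$$
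for the link of $Y$ restricted to $Z$. If $K$ is $r$-Radon, then so is $K_Y[Z]$.

\subsection{Comatchings and induced matchings}
In a nerve, the hypothesis of the next lemma says that the intersections indexed by $Y_1,\ldots,Y_k,Z$ form a comatching with no common point, inside the intersection indexed by the rest of $Y$. The bound on $k$ is Levi's argument. What we need is the additional conclusion about the link.

\begin{lemma}\label{comatching}
Let $K$ be $r$-Radon. Let $Y_1,\ldots,Y_k$ be pairwise disjoint subsets of a face $Y$, where $k\geq0$, and let $Z$ be disjoint from $Y$. Suppose that
$$Y\cup Z\notin K\qquad\text{and}\qquad (Y\cup Z)\setminus Y_i\in K\quad\text{for all } i\in[k].$$
Then $k\leq r-2$, and $K_Y[Z]$ is $(r-k)$-Radon.
\end{lemma}

\begin{proof}
Let $\sigma_1,\ldots,\sigma_q$ be independent in $K_Y[Z]$, with $q\geq1$. We claim that the $q$ faces $Y\cup\sigma_i$ and the $k$ faces $(Y\cup Z)\setminus Y_i$ together form an independent list in $K$.

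Split this list into two nonempty parts, and let $\rho$ be the union of the two intersections. A vertex of $Y$ is missing from at most one face of the list, so $Y\subset\rho$. If one part contains only faces of the second kind, then also $Z\subset\rho$, so $\rho\notin K$. Otherwise the split induces a partition of $[q]$ into nonempty sets $I,J$. Then $\rho$ contains $Y\cup\sigma_I\cup\sigma_J$, which is not a face.

The claim gives $q\leq r-k-1$. Since a list with $q=1$ exists, both conclusions follow.
\end{proof}

The second lemma excludes a large induced matching of non-faces. Its proof, which assigns one partition to each pair, is the two-part case of the argument of Holmsen and Lee \cite{HL}.

\begin{lemma}\label{matching}
Let $K$ be $r$-Radon, and let $A_l,A_l'$ be vertex sets with $A_l\cup A_l'\notin K$ for $l\in[\nu]$. Suppose that whenever we select one of $A_l,A_l'$ for each $l$, the union of the selected sets is a face. Then $\nu\leq2^{r-1}-2$.
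\end{lemma}

\begin{proof}
Otherwise we may assume $\nu=2^{r-1}-1$, and list the partitions of $[r]$ into two nonempty parts as $\{I_l,J_l\}$ for $l\in[\nu]$. Let $\sigma_i$ be the face obtained by selecting $A_l$ when $i\in I_l$ and $A_l'$ when $i\in J_l$. Then $\sigma_{I_l}\cup\sigma_{J_l}\supset A_l\cup A_l'$ for every $l$. So $\sigma_1,\ldots,\sigma_r$ is independent, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{colorful}]
Suppose that each of $\sF_1,\ldots,\sF_m$ has empty intersection, while all transversals intersect. Let $K$ be the nerve of their disjoint union, and give the members of $\sF_j$ color $j$. Say that $V\subset[m]$ has \emph{level} $p$ if every vertex set which uses only colors from $V$, each at most $p$ times, is a face. Then $[m]$ has level $1$. Only the empty set has level $h$, because each color class contains a non-face of size at most $h$. It therefore suffices to show, for $1\leq p\leq h-1$, that a set $V$ of level $p$ can be brought to level $p+1$ by removing at most $(h-p)(2^{r-p}-2)$ colors.

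Consider the minimal non-faces which use only colors from $V$, each at most $p+1$ times. Take a maximal collection $e_1,\ldots,e_\nu$ of these in which no two share a color. Removing their colors from $V$ leaves a set of level $p+1$. Each $e_l$ has at most $h$ vertices, and some $p+1$ of them have the same color. So $e_l$ uses at most $h-p$ colors.

It remains to prove that $\nu\leq 2^{r-p}-2$, and we may assume $\nu\geq1$. Split each $e_l$ into parts $e_l^1,\ldots,e_l^{p+1}$, none of which repeats a color. If we omit one part from each $e_l$, then the union of all remaining parts is a face, since $V$ has level $p$. Thus Lemma \ref{comatching} applies to
$$Y_i=\bigcup_l e_l^i\quad(1\leq i\leq p-1),\qquad Y=\bigcup_{i=1}^{p-1}Y_i,\qquad Z=\bigcup_l\,(e_l^p\cup e_l^{p+1}),$$
and $K_Y[Z]$ is $(r-p+1)$-Radon. In this complex the pairs $e_l^p,e_l^{p+1}$ satisfy the hypothesis of Lemma \ref{matching}, which gives the required bound on $\nu$.
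\end{proof}

\section{Proof of Theorem \ref{main}, Theorem \ref{weak} and Corollary \ref{colfrac}}

The factor $h$ above arose because we discarded all colors of each $e_l$. We now avoid this loss when the vertices within each color are interchangeable. The essential case has two vertices of each color.

\begin{definition}
A \emph{paired complex} on a finite set $V$ is a complex $K$ on $V\times\{1,2\}$ which has $V\times\{1\}$ as a face and which, for each $v\in V$, is invariant under exchanging $(v,1)$ with $(v,2)$. For $B,S\subset V$, we call $(B,S)$ \emph{good} if
$$(B\times\{1,2\})\cup(S\times\{1\})\in K.$$
\end{definition}

We think of the elements of $B$ as doubled. A good pair stays good when either set shrinks, and whether $(B,S)$ is good does not depend on $S\cap B$.

Suppose that $B,S,U$ are pairwise disjoint and $(B,S\cup U)$ is good. The link of the face displayed above, restricted to $U\times\{1,2\}$, is then a paired complex on $U$. We denote it by $K(B,S;U)$. It is $r$-Radon if $K$ is, and a pair $(B',S')$ is good in it exactly when $(B\cup B',S\cup S')$ is good in $K$.

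\begin{proposition}\label{pairs}
Let $c=2^{120}$. Every $r$-Radon paired complex on $n$ elements has a good pair $(B,\emptyset)$ with
$$|B|\geq n-\sqrt{c\,2^r n}.$$
\end{proposition}

The proof takes up the next three subsections. By Lemma \ref{matching}, a typical element can be doubled once a small random fraction of the others has been discarded. We cannot afford to discard that much repeatedly. Comatchings will let us restore almost all of the discarded elements, so that we can continue and double larger and larger sets.

We use induction on $r$. For $r=2$ the union of any two faces is a face, so $B=V$ works. From now on $r\geq3$ is fixed, the proposition is assumed for all smaller values of $r$, and
$$M=c\,2^r,\qquad \eps=2^{-11}.$$
We write $R(U)$ for the random subset of $U$ which omits each element independently with probability $\eps$. A \emph{scale} is a number $Q=2^{12\ell}$ with $\ell$ a positive integer. Every scale satisfies
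\begin{equation}\label{scale}
\sum_{i\leq\ell}\binom{1024\ell}{i}\leq(1024e)^\ell\leq Q,\qquad 2^{960\ell}=Q^{80},\qquad 960\ell\leq Q/4.
\end{equation}
All logarithms are natural.

\subsection{Restoring discarded elements}
In this subsection $K$ is any $r$-Radon paired complex on a set $V$. The first lemma is the approximate redundancy mentioned in the introduction. It is the only direct use of the induction on $r$.

\begin{lemma}\label{redundant}
Let $B,S\subset V$ be disjoint, and let $Y_1,\ldots,Y_k\subset S$ be pairwise disjoint, with $k\geq1$. If $(B,S\setminus Y_i)$ is good for every $i$, then there is a $B'\subset B$ such that $(B',S)$ is good and
$$|B\setminus B'|\leq\sqrt{2^{-k}M|B|}.$$
\end{lemma}

\begin{proof}
We may assume that $(B,S)$ is not good. Apply Lemma \ref{comatching} to the face $S\times\{1\}$, its subsets $Y_i\times\{1\}$, and $Z=B\times\{1,2\}$. It shows that $r-k\geq2$ and that $K(\emptyset,S;B)$ is $(r-k)$-Radon. Proposition \ref{pairs} for $r-k$ now provides $B'$.
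\end{proof}

We also need a one-sided concentration estimate, proved by Marton's coupling method \cite{Marton}.

\begin{lemma}\label{coupling}
Let $\sA\subset2^U$ be closed under taking subsets, and suppose $\PP(R(U)\in\sA)\geq e^{-t}$. Let $R'\subset U$ omit each element independently with probability $2\eps$. Then
$$\EE\,\min\{|D|:\ R'\setminus D\in\sA\}\leq t.$$
\end{lemma}

\begin{proof}
Let $A$ have the distribution of $R(U)$ conditioned on $\sA$. Order $U$, and let $q_u$ be the conditional probability that $u\notin A$, given which earlier elements belong to $A$. Generate $A$ and $R'$ from the same independent uniform variables $\xi_u\in[0,1]$, omitting $u$ from $A$ if $\xi_u<q_u$ and from $R'$ if $\xi_u<2\eps$. Then
$$\EE\,|R'\setminus A|=\sum_u\EE\max(q_u-2\eps,0).$$
The relative entropy $H(q)=q\log\frac q\eps+(1-q)\log\frac{1-q}{1-\eps}$ is nonnegative. By Jensen's inequality it also satisfies $q-H(q)\leq\log(e\eps+1-\eps)\leq2\eps$. So the sum above is at most $\sum_u\EE H(q_u)$, which by the chain rule equals $-\log\PP(R(U)\in\sA)\leq t$. Since $R'\cap A\in\sA$, we can take $D=R'\setminus A$.
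\end{proof}

Together, these lemmas let us pass from a random subset of $U$ to nearly all of $U$.

\begin{lemma}\label{restore}
Let $Q=2^{12\ell}$ be a scale and let $B,S,U\subset V$ be pairwise disjoint. Suppose that $(B,S\cup R(U))$ is good with probability at least $e^{-t}$. Then there are $B'\subset B$ and $D\subset U$ such that $(B',S\cup(U\setminus D))$ is good and
$$|D|\leq Qt,\qquad |B\setminus B'|\leq Q^{-39}\sqrt{M|B|}.$$
\end{lemma}

\begin{proof}
Place the elements of $U$ independently and uniformly into blocks $Y_1,\ldots,Y_{1024\ell}$. For $I\subset[1024\ell]$ put $U_I=U\setminus\bigcup_{i\in I}Y_i$. When $|I|=\ell$, the set $U_I$ omits each element independently with probability $2\eps$. By Lemma \ref{coupling}, the expected number of deletions from $U_I$ needed to make $(B,S\cup U_I)$ good is at most $t$. By \eqref{scale} there are at most $Q$ such sets $I$. We can therefore fix the blocks and a set $D\subset U$, with $|D|\leq Qt$, so that $(B,S\cup(U_I\setminus D))$ is good whenever $|I|=\ell$.

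Start with $B'=B$, and go through the sets $I$ with $|I|<\ell$ in order of decreasing size. At each one we shrink $B'$ to make $(B',S\cup(U_I\setminus D))$ good. When we reach $I$, the corresponding pair for $I\cup\{i\}$ is already good for each $i\notin I$. So Lemma \ref{redundant} applies to the disjoint sets $Y_i\setminus D$ with $i\notin I$. There are at least $960\ell$ of these, so at most $Q^{-40}\sqrt{M|B|}$ elements are removed. The process has at most $Q$ steps and ends with $I=\emptyset$.
\end{proof}

The set $D$ may meet the random set we started with, which would be too costly in an iteration. The next lemma removes this defect. We apply Lemma \ref{restore} many times, obtain disjoint sets $D$, and use them as the members of another comatching.

Let $R=R(V)$. To \emph{query} an element is to reveal whether it belongs to $R$. A \emph{procedure} makes queries one at a time, and all its decisions depend only on the answers received so far. Conditionally on these answers, the unqueried elements retain their original product distribution.

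\begin{lemma}\label{query}
Let $Q=2^{12\ell}$ be a scale, let $B\subset V$, and let $t>0$. There is a procedure which queries a set $W\subset V\setminus B$ with $|W|\leq Q^2t$, and then either fails or outputs $B'\subset B$ such that
$$\bigl(B',\ (R\cap W)\cup(V\setminus(B\cup W))\bigr)\text{ is good}\qquad\text{and}\qquad|B\setminus B'|\leq Q^{-38}\sqrt{M|B|}.$$
It succeeds with probability at least $\PP((B,R)\text{ is good})-e^{-t}$.
\end{lemma}

\begin{proof}
There are $k=960\ell$ rounds. Let $W_i$ be the set queried before round $i$, and put $U_i=V\setminus(B\cup W_i)$. If the conditional probability that $(B,R)$ is good is now less than $e^{-t}$, the procedure fails. Otherwise Lemma \ref{restore} gives $B_i\subset B$ and $D_i\subset U_i$ such that
\begin{equation}\label{round}
\bigl(B_i,\ (R\cap W_i)\cup(U_i\setminus D_i)\bigr)\text{ is good},
\end{equation}
and we query all of $D_i$. The total number of queries is at most $kQt\leq Q^2t$.

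The failing sequences of answers are disjoint events, and given any one of them $(B,R)$ is good with probability less than $e^{-t}$. Hence the probability that the procedure fails and $(B,R)$ is good is at most $e^{-t}$. This proves the last assertion.

Suppose all rounds are completed. Put $B^*=\bigcap_iB_i$ and $S^*=(R\cap W)\cup(V\setminus(B\cup W))$. The sets $D_1,\ldots,D_k$ are pairwise disjoint, and
$$S^*\setminus D_i\subset(R\cap W_i)\cup(U_i\setminus D_i).$$
By \eqref{round}, each pair $(B^*,S^*\setminus D_i)$ is good. Lemma \ref{redundant}, applied to the sets $D_i\cap S^*$, gives $B'\subset B^*$ such that $(B',S^*)$ is good. By \eqref{scale},
\[
|B\setminus B'|\leq(kQ^{-39}+Q^{-40})\sqrt{M|B|}\leq Q^{-38}\sqrt{M|B|}.\qedhere
\]
\end{proof}

\subsection{Doubling a random set}
For an integer $s\geq1$ and a real number $v\geq s$, define
$$z(v,s)=\inf\ \PP\bigl((B,R(V))\text{ is good}\bigr).$$
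The infimum is over all $r$-Radon paired complexes on sets $V$ with $|V|\geq v$, and $B$ is a uniformly random $s$-subset of $V$, independent of $R(V)$. Note that $z(v,s)$ is nondecreasing in $v$.

\begin{lemma}\label{start}
We have $z(v,1)\geq1-2^{r-1}/(\eps v)$.
\end{lemma}

\begin{proof}
Let $R=R(V)$, and call $j\in V$ \emph{blocked} if $(\{j\},R)$ is not good. For any outcome of $R$, apply Lemma \ref{matching} in $K(\emptyset,R;V\setminus R)$ to the pairs $\{(j,1)\},\{(j,2)\}$ with $j\notin R$ blocked. It shows that there are fewer than $2^{r-1}$ such $j$. The event that $j$ is blocked is independent of the event $j\notin R$. Taking expectations gives $\eps\sum_j\PP(j\text{ is blocked})\leq2^{r-1}$.
\end{proof}

Now fix an integer $n>M$. For $1\leq s\leq n/c$, let $Q(s)$ be the largest scale $Q$ with $Q^{10}\leq n/s$. It exists because $c=(2^{12})^{10}$. The next scale is at most $Q(s)^2$, so
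\begin{equation}\label{Qs}
Q(s)^{10}\leq n/s\leq Q(s)^{20}.
\end{equation}
The following lemma increases $s$ by a constant factor, with almost no change in the exponential rate.

\begin{lemma}\label{double}
Let $v\geq n/2$, $1\leq s\leq n/c$ and $0\leq\delta\leq1$, and put $\gamma=(s/n)^{1/5}$. If $z(v,s)\geq e^{-\delta s}$, then there is an integer $s'$ with $3s/2\leq s'\leq2s$ such that
$$z(v+\gamma n,s')\geq e^{-(\delta+7\gamma)s'}.$$
\end{lemma}

\begin{proof}
Put
$$Q=Q(s),\qquad y=Q^{-4},\qquad d=\lfloor Q^{-28}s\rfloor,\qquad s'=2s-d.$$
By \eqref{Qs} we have $y\leq\gamma$. Let $K$ be an $r$-Radon paired complex on $V$, with $|V|\geq v+\gamma n$. Choose in turn a uniform $s$-subset $B$ of $V$, a uniform $(s-d)$-subset $A_1$ of $B$, and a uniform $s$-subset $A_2$ of $V\setminus A_1$. By symmetry, $A_1\cup A_2$ is a uniform $s'$-subset of $V$. Let $R=R(V)$ be independent of these choices.

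Run the procedure of Lemma \ref{query} for $B$, with $t=\delta s+4\log Q\leq Qs$. Averaging over $B$, we see that it succeeds with probability at least
$$e^{-\delta s}-e^{-t}=(1-y)e^{-\delta s}.$$
Since $M<n$, \eqref{Qs} gives $Q^{-38}\sqrt{Ms}\leq Q^{-28}s$. After shrinking the output by a fixed rule, we may thus assume that $|B'|=s-d$. Put $V'=V\setminus(B\cup W)$. Then
\begin{equation}\label{small}
|V\setminus V'|+s\leq Q^3s+2s\leq3Q^{-7}n\leq yn/2.
\end{equation}
In particular $|V'|\geq v$. By Lemma \ref{query}, the $r$-Radon paired complex $K'=K(B',R\cap W;V')$ is defined.

Condition on $B$ and on a successful sequence of answers. Consider the following four events, where each probability is also conditioned on the earlier events in the list.
\begin{enumerate}
\item $A_1=B'$. This has probability $\binom sd^{-1}$.
\item $R\cap(B\setminus B')=\emptyset$. This has probability $\eps^d$, since no element of $B$ was queried.
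\item $A_2\subset V'$. By \eqref{small}, this has probability at least $\bigl((|V'|-s)/|V|\bigr)^s\geq(1-y)^s$.
\item $(A_2,R\cap V')$ is good in $K'$. At this point $A_2$ is a uniform $s$-subset of $V'$, and $R\cap V'$ is an independent copy of $R(V')$. So this has probability at least $z(v,s)\geq e^{-\delta s}$.
\end{enumerate}
If all four occur, then $R\subset A_1\cup(R\cap W)\cup(R\cap V')$, and hence $(A_1\cup A_2,R)$ is good in $K$.

We have $\binom sd y^d\leq(1+y)^s$ and $\eps^{-1}\leq Q$, so
$$\binom sd\eps^{-d}\leq e^{ys}Q^{5d}\leq e^{2ys}.$$
Also $(1-y)^{s+1}\geq e^{-4ys}$. Multiplying the estimates, we obtain
$$\PP\bigl((A_1\cup A_2,R)\text{ is good}\bigr)\geq e^{-2\delta s-6ys}.$$
Finally, $2\delta s=\delta s'+\delta d\leq\delta s'+ys$ and $ys\leq\gamma s'$, which gives the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{pairs}}
With $r$ still fixed, we use a second induction, on $n$. The statement is trivial for $n\leq M$. So let $n>M$, and put $\theta=2^r/n<1/c$. Lemma \ref{start} gives
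$$z(n/2,1)\geq1-2^{11}\theta\geq e^{-2^{12}\theta}.$$
Starting from $v=n/2$, $s=1$ and $\delta=2^{12}\theta$, apply Lemma \ref{double} repeatedly for as long as $s<\theta^5n$. Each step multiplies $s$ by at least $3/2$, so the values of $\gamma$ that occur have sum at most
$$\theta\sum_{i\geq0}(2/3)^{i/5}\leq13\theta.$$
Thus $v\leq n$ and $\delta\leq2^{13}\theta\leq1$ throughout. Also $s\leq\max(1,2\theta^5n)\leq n/c$ throughout, so every application is legitimate. When the process stops, possibly at once, we have an integer $s$ with
$$\theta^5n\leq s\leq n/c\qquad\text{and}\qquad z(n,s)\geq e^{-2^{13}\theta s}.$$

Let $K$ be an $r$-Radon paired complex on an $n$-element set $V$. For some $s$-subset $B$, the pair $(B,R(V))$ is good with probability at least $e^{-2^{13}\theta s}$. Apply Lemma \ref{restore} with $S=\emptyset$, $U=V\setminus B$ and $Q=Q(s)$. It gives $B'\subset B$ and $D\subset V\setminus B$ such that $(B',V')$ is good, where $V'=V\setminus(B\cup D)$. By \eqref{Qs} we have $Q\leq\theta^{-1/2}$ and $\sqrt{n/s}\leq Q^{10}$. Since $\theta=M/(cn)$, it follows that
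$$|D|\leq2^{13}s\sqrt\theta\leq\frac s4\sqrt{\frac Mn},\qquad |B\setminus B'|\leq Q^{-39}\sqrt{Ms}\leq Q^{-29}s\sqrt{\frac Mn}\leq\frac s4\sqrt{\frac Mn}.$$

The paired complex $K(B',\emptyset;V')$ has at most $n-s$ elements. By induction it has a good pair $(B'',\emptyset)$ with $|V'\setminus B''|\leq\sqrt{M(n-s)}$. Then $(B'\cup B'',\emptyset)$ is good in $K$, and
$$n-|B'\cup B''|\leq\frac s2\sqrt{\frac Mn}+\sqrt{M(n-s)}\leq\sqrt{Mn}.$$
This completes both inductions. \qed

\subsection{Proof of Theorem \ref{weak}}
We use the product Ramsey theorem \cite[Section 5.1]{GRS}. It states that, given $a_1,\ldots,a_m$ and $t$, and sufficiently large finite sets $E_1,\ldots,E_m$, every two-coloring of $\prod_j\binom{E_j}{a_j}$ is constant on $\prod_j\binom{E_j'}{a_j}$ for some $t$-subsets $E_j'\subset E_j$. Apply it successively for all $(a_1,\ldots,a_m)\in\{0,\ldots,t\}^m$, with large enough intermediate sizes. For $T$ sufficiently large, we obtain $t$ members of each $\sF_j$ such that whether a subfamily of the chosen sets intersects depends only on how many members it has of each color.

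The nerve of the chosen sets is an $r$-Radon complex $K$ on $[m]\times[t]$. It is invariant under permutations within each class $\{j\}\times[t]$, and $[m]\times\{1\}$ is a face. We construct sets $[m]=V_1\supset\cdots\supset V_t$ such that $V_p\times[p]\in K$ for all $p$, and
\begin{equation}\label{levels}
|V_p\setminus V_{p+1}|\leq\sqrt{c\,2^{r-p+1}m}\qquad(p<t).
\end{equation}
Suppose $V_p$ is given. If $V_p\times[p+1]$ is a face, take $V_{p+1}=V_p$. Otherwise put
$$Y_i=V_p\times\{i\}\quad(1\leq i\leq p-1),\qquad Y=V_p\times[p-1],\qquad Z=V_p\times\{p,p+1\}.$$
Each $(Y\cup Z)\setminus Y_i$ is a face by symmetry, so $K_Y[Z]$ is $(r-p+1)$-Radon by Lemma \ref{comatching}. After relabeling $p,p+1$ as $1,2$, it is a paired complex on $V_p$. Proposition \ref{pairs} now provides $V_{p+1}$.

Summing \eqref{levels} and using $m\geq16c\,2^r$, we get
$$m-|V_t|\leq(2+\sqrt2)\sqrt{c\,2^rm}<m.$$
So there is a $j\in V_t$, and the $t$ chosen members of $\sF_j$ have a common point. \qed

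\subsection{Proof of Corollary \ref{colfrac} and Theorem \ref{main}}
This is the supersaturation argument of \cite{BM} and \cite{HP}, in partite form. By the Holmsen--Lee theorem \cite{HL}, the number $t=\varphi(X,\sC)$ is finite. Let $T=T(m,t)$ be as in Theorem \ref{weak}.

Sample $T$ members from each $\sF_j$, uniformly and independently. Jensen's inequality, applied once for each color, shows that all $T^m$ transversals of the sample intersect with probability at least $\alpha^{T^m}$. When they do, some $t$ samples of one color have a common point. By the union bound, there is a $j$ such that $t$ independent uniform members of $\sF_j$ intersect with probability at least
$$\alpha'=\frac{\alpha^{T^m}}{m\binom Tt}.$$
If $|\sF_j|\geq t^2/\alpha'$, then a repetition among these $t$ members has probability at most $\alpha'/2$. So at least an $(\alpha'/2)$-fraction of the $t$-tuples of $\sF_j$ intersect, and the definition of $t$ provides $\beta$. If $|\sF_j|<t^2/\alpha'$, then a single nonempty member is already an $(\alpha'/t^2)$-fraction of $\sF_j$. This proves Corollary \ref{colfrac}.

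For Theorem \ref{main}, let $\sF$ have $n\geq m$ members and at least $\alpha\binom nm$ intersecting $m$-tuples, and take $\sF_1=\cdots=\sF_m=\sF$. The fraction of intersecting transversals is at least $\alpha\,m!\binom nm/n^m\geq\alpha\,m!/m^m$. The corollary gives $\varphi(X,\sC)\leq m=2^{124}\cdot2^r$. \qed

\subsection{An example showing sharpness}\label{sharp}
We use the standard convexity of subcubes; compare \cite{CCHMY} for the binary cube and \cite{HP} for boxes. Let $r\geq3$, $d=2^{r-1}-2$ and $X=\mathbb{N}^d$. The convex sets are $\emptyset$ and the sets obtained by prescribing the values of some of the coordinates. This space has Helly number $2$.

Two nonempty point sets have disjoint hulls exactly when some coordinate is constant on each of them, with two different values. Given $r$ points, each coordinate separates in this way at most one of their $2^{r-1}-1$ partitions into two nonempty parts. Some partition is therefore not separated, so the Radon number is at most $r$.

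Now consider the $dN$ hyperplanes $\{x:x_j=a\}$ with $j\in[d]$ and $a\in[N]$. For each $k\leq d$, at least a $d^{-k}$-fraction of the $k$-tuples intersect, yet no point lies in more than $d$ of the hyperplanes. Letting $N\to\infty$ gives $\varphi\geq d+1$. Combining this with $\varphi\leq\eta$ and the case $h=2$ of Theorem \ref{colorful}, we find that
$$\varphi(X,\sC)=\eta(X,\sC)=2^{r-1}-1.$$

\section{Symmetry}

Our results do not determine the order of the largest colorful Helly number: the upper and lower bounds differ by a factor of order $r$. The proof of Theorem \ref{weak} does not remove this factor, because it uses Ramsey's theorem to make the members of each color interchangeable. That step passes to subfamilies, and a subfamily of a family with empty intersection may well have a common point. Theorem \ref{colorful} shows that the answer to the following question is positive for spaces of bounded Helly number.

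\begin{question}
Does every convexity space with Radon number at most $r$ satisfy $\eta(X,\sC)=O(2^r)$, with an absolute implied constant?
\end{question}

\end{document}
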